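\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{Abundance of real rational curves\\ without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that real rational plane curves of degree $d$, degenerations included, are abundant through every set of $3d-1$ distinct real points, however special. Either there are infinitely many of them, or there are at least $(3d)!/A^d$ such curves with a chosen real branch at each point, where $A$ is an absolute constant. The proof rests on an upper bound for the multiplicities of the variety of rational curves. This bound also extends Welschinger's inequality, up to an exponential factor, to non-generic constraints on any real del Pezzo surface, provided that the interpolating curves stay irreducible and nonsingular at the constraints.
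\end{abstract}

\section*{Introduction}

Welschinger's signed count \cite{W} bounds from below the number of real rational curves through a generic real collection of points. Itenberg, Kharlamov and Shustin \cite{IKS1,IKS2} deduced from it that through $3d-1$ generic real points of the plane pass $\exp(3d\log d+O(d))$ real rational curves of degree $d$. In the logarithmic scale, this is as many as the complex ones. In \cite{IKS3} they showed that the surface need not be generic: the count is enumerative and invariant on every real del Pezzo surface, with one exceptional class. The points, however, remain generic. Here we ask what survives when they are arbitrary.

When the points move to a special position, the curves have limits, so existence is preserved. Abundance might not be, since many curves can have the same limit. A limit which is irreducible carries a local Welschinger weight \cite[Remark 16]{IKS3}, \cite{Sh}. This weight is bounded by the multiplicity of the equigeneric stratum, which equals the Euler characteristic of the compactified Jacobian \cite{FGS} (see also \cite{Zh}). The splitting off of a $(-2)$-curve is described by a real Abramovich--Bertram formula \cite{BP,IKS3}. These results treat one degeneration at a time. They do not say how large the multiplicities can be in terms of the degree, and we know of no earlier abundance statement that is uniform in the position of the points.

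We prove such a statement for the plane, with no assumption on the points other than that they are real and distinct (Theorem \ref{main}). For instance, any $3d-1$ distinct real points of a smooth cubic lie on finitely many, and on at least $(3d)!/A^d$, real curves of degree $d$ with rational components. This is so even though the number of collinear triples among the points can be quadratic in $d$.

The proof has three steps. First, we show that the variety of rational curves of degree $d$ has multiplicity at most $c!\,A^d$ at a reduced curve with $c$ components (Theorem \ref{mult}). To do so, we view the curve as an isolated solution of a much smaller enumerative problem, that of osculating its own components, and bound the number of solutions by a descendant invariant. Second, we show that, if the points lie on only finitely many real rational curves, then near each limit of real solutions the displacement of the curve is bounded linearly by that of the points. Hence a special position of the points creates no multiplicity beyond that of the incidence variety. Third, we show that the curves with many components, for which the factor $c!$ is too large, are too few to absorb half of Welschinger's count.

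Several tools are borrowed. The normal section of a family of curves is the classical tool in the study of Severi varieties, see \cite{DH}. The relation between contact conditions and cotangent line classes is used in \cite{Ga,MS}. The estimate for descendant invariants is due to Zinger \cite{Z}.

The results have limits. In Theorem \ref{main} the curves may be reducible, and the full exponent $3d\log d$ is obtained for curves with chosen branches. Without this choice we get, in general, half of the exponent. On other del Pezzo surfaces, and for imaginary constraints, we do not treat reducible limits. We do not decide whether Welschinger's bound is attained, or whether all the complex solutions can be real.

Section \ref{s1} fixes the notation, quotes the estimates that we use, and states the results. Section \ref{s2} studies families of rational curves near a reduced curve. The main results are proved in Section \ref{s3}.

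\section{Definitions and main statements}\label{s1}

\subsection{Curves under consideration}

When dealing with plane curves of degree $d$, we put $r=3d-1$. Denote by $S_d\subset|\OO_{\PP^2}(d)|$ the set of effective divisors all of whose irreducible components are rational. As in \cite{IKS2}, we call its elements {\it rational curves}.

Let $\oM_{0,n}(d)$ be the space of $n$-pointed stable maps of genus $0$ and degree $d$ to $\PP^2$. It is a normal irreducible projective variety of dimension $r+n$, and the coarse space of a smooth stack \cite{FP}. The map $[\nu:\hat C\to\PP^2]\mapsto\nu_*\hat C$ sends $\oM_{0,0}(d)$ birationally onto $S_d$. Likewise, $\oM_{0,r}(d)$ is mapped birationally onto the incidence variety
$$I_d=\{(C,\bw)\in S_d\times(\PP^2)^r\ :\ w_1,\dots,w_r\in C\}.$$
The projection $\Ev:I_d\to(\PP^2)^r$ is generically finite, and its degree is denoted by $N_d$. The curves through a generic $\bw$ are irreducible, nodal, and nonsingular at the points $w_i$. If all these points are real, at least $W_d$ of the curves are real, where $W_d$ is the Welschinger invariant \cite{W}.

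We use the following known estimates.

\begin{proposition}[\cite{DI,IKS1,IKS2}]\label{known}
There is a constant $a>0$ such that, for all $d\ge1$,
$$a^d\,(3d-1)!\ \le\ W_d\ \le\ N_d\ \le\ (3d-1)!\ .$$
\end{proposition}

Let $L_j$ be the cotangent line bundle at the $j$-th marked point, and put $\psi_j=c_1(L_j)$. Write $\langle\tau_{b_1}(\pt)\cdots\tau_{b_n}(\pt)\rangle_d$ for the integral of $\prod_j\psi_j^{b_j}\,\mathrm{ev}_j^*(\pt)$ over $\oM_{0,n}(d)$.

\begin{proposition}[{\cite[Theorem 1]{Z}, \cite{Gi}}]\label{desc}
There is a constant $A_0\ge1$ such that, for all $n,d\ge1$ and $b_1,\dots,b_n\ge0$,
$$b_1!\cdots b_n!\,\big|\langle\tau_{b_1}(\pt)\cdots\tau_{b_n}(\pt)\rangle_d\big|\ \le\ n!\,A_0^{\,n+d}.$$
Furthermore, $\langle\tau_{3d-2}(\pt)\rangle_d=(d!)^{-3}$.
\end{proposition}

Throughout the paper, $A_1=A_0^2$.

\subsection{Main results}

We begin with a statement about complex curves.

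\begin{theorem}\label{mult}
If $C\in S_d$ is reduced and has $c$ irreducible components, then
$$\mult_CS_d\le c!\,A_1^{\,d}.$$
If $c=1$, then $\mult_CS_d\le(3d-2)!/(d!)^3\le27^d$.
\end{theorem}

For a collection $\bw$ of $r$ distinct real points, denote by $\R S_d(\bw)$ the set of real curves $C\in S_d$ passing through $\bw$. For a reduced $C\in\R S_d(\bw)$, let $b_\R(C)$ be the number of ways to choose a real local branch of $C$ at each point of $\bw$. In other words, $b_\R(C)$ is the number of lifts of $\bw$ to the real part of the normalization of $C$. It equals $1$ if $C$ is nonsingular at the points of $\bw$.

\begin{theorem}\label{main}
There are constants $A,K>0$ with the following property. Let $d\ge2$, and let $\bw$ be any collection of $3d-1$ distinct points of $\R\PP^2$. Then either $\R S_d(\bw)$ is infinite, or
\begin{equation}\label{emain}
\sum_Cb_\R(C)\ \ge\ \frac{(3d)!}{A^d}\ ,
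\end{equation}
where $C$ ranges over the reduced curves in $\R S_d(\bw)$ that have at most $Kd/\log d$ irreducible components, all of them real. In either case, $\R S_d(\bw)$ has at least $d^{\,3d/2}/A^d$ elements.
\end{theorem}

For generic $\bw$ the left-hand side of (\ref{emain}) is at most $N_d$. So the bound is optimal up to the value of $A$.

\begin{corollary}\label{cubic}
For any $3d-1$ distinct real points on a smooth cubic, $d\ge2$, the set $\R S_d(\bw)$ is finite and has at least $(3d)!/(2A^d)$ elements.
\end{corollary}

Now let $\Sigma$ be any real del Pezzo surface, $F$ a connected component of $\R\Sigma$, and $D$ a real divisor class with $D^2\ge-1$ and $r=-DK_\Sigma-1>0$. Let $\varphi\in H_2(\Sigma\setminus F;{\mathbb Z}/2)$ be conjugation-invariant. Denote by $W_m(\Sigma,D,F,\varphi)$ the Welschinger invariant of \cite[Section 1.2]{IKS3}. It counts curves through $m$ pairs of conjugate points and $r-2m$ points of $F$.

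\begin{theorem}\label{dp}
Let $\bw$ be a collection of distinct points consisting of $m$ conjugate pairs and $r-2m$ points of $F$. Suppose that every curve in $|D|$ which passes through $\bw$ and is a limit of irreducible rational curves is reduced, irreducible, and nonsingular at the points of $\bw$. Then at least
$$27^{\,3DK_\Sigma}\cdot|W_m(\Sigma,D,F,\varphi)|$$
real irreducible rational curves in $|D|$ pass through $\bw$.
\end{theorem}

No restriction is placed here on the singularities of the curves outside $\bw$.

\section{Families of rational curves near a reduced curve}\label{s2}

\subsection{General setting}

Let $X$ be a reduced analytic germ of pure dimension $n$, and let $f=(f_1,\dots,f_n):X\to(\C^n,0)$ be a finite map. The degree of $f$ is the number of points in a generic nearby fiber, and no nearby fiber has more points. This degree equals the Hilbert--Samuel multiplicity of the ideal $(f_1,\dots,f_n)$. Hence $\deg f\ge\mult X$, with equality for a generic linear projection.

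The valuative criterion for integral dependence \cite{LT} gives the following statement.

\medskip
$(*)$ {\it Let $f:X\to(\C^n,0)$ be a holomorphic map. Suppose that, along each holomorphic arc centered at the base point of $X$, each element of the maximal ideal vanishes at least to the same order as $f$. Then $f$ is finite, and $\deg f=\mult X$.}
\medskip

By properness of the stack of stable maps, each holomorphic arc in $S_d$ or $I_d$ is induced by a family of stable maps, after its parameter is replaced by a power.

\subsection{The normal section}

Consider a family of stable maps $\nu:{\mathcal C}\to\PP^2$ over a disc $\Delta$ with coordinate $\tau$, and denote its central fiber by $\nu_0:\hat C\to\PP^2$. Away from the nodes, choose a fiber coordinate $t$ and put
$$s=(\partial_t\nu\wedge\partial_\tau\nu)\,dt\ .$$
This expression does not depend on the choice of $t$. It extends to a section of the line bundle $\omega_{{\mathcal C}/\Delta}\otimes\nu^*\OO(3)$.

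To see this, note that $s\wedge d\tau$ is the pull-back of a local volume form on $\PP^2$. Near a node $uv=h(\tau)$, this pull-back is a holomorphic combination of $du\wedge dv$, $du\wedge d\tau$ and $dv\wedge d\tau$. If $\eta=du/u=-dv/v$ is the generator of $\omega_{{\mathcal C}/\Delta}$, these three forms are $\eta\wedge d\tau$ multiplied by $h'$, $u$ and $-v$, respectively.

\begin{lemma}\label{normal}
Suppose that the curve $C_0=(\nu_0)_*\hat C$ is reduced and that the arc $C_\tau$ in $S_d$ induced by the family is non-constant. Let $l$ be the vanishing order of $C_\tau-C_0$ in an affine chart of $|\OO_{\PP^2}(d)|$. Then $s=\tau^ks_0$, where $k\le l-1$ and $s_0|_{\hat C}\ne0$.
\end{lemma}

{\bf Proof.}
Normalize the equation of $C_\tau$ so that one of its coefficients is $1$, and write it as $F_\tau=F_0+\tau^lG+\dots$. The form $G$ is not a multiple of $F_0$. Since $F_0$ is reduced, there is a component of $C_0$ on which $G$ does not vanish identically.

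Near the preimage of a general point of this component write $\nu=(x,y)$, in affine coordinates such that $x_t\ne0$. Differentiating $F_\tau(x,y)=0$ in $t$ and in $\tau$, we obtain
$$x_t\cdot(\partial_\tau F_\tau)(x,y)=-(\partial_yF_\tau)(x,y)\cdot(x_ty_\tau-y_tx_\tau)\ .$$
The left-hand side has order exactly $l-1$ in $\tau$. Thus $s$ is not divisible by $\tau^l$, and we take for $\tau^k$ the highest power that divides it.
\proofend

\begin{lemma}\label{vanish}
Let $Q$ be an effective divisor supported at nonsingular points of $\hat C$. Suppose that
\begin{equation}\label{esub}
\deg Q|_T\ \ge\ 3\deg(\nu_0)_*T-1
\end{equation}
for each connected subcurve $T\subset\hat C$. Then $H^0(\hat C,\omega_{\hat C}\otimes\nu_0^*\OO(3)(-Q))=0$.
\end{lemma}

{\bf Proof.}
Given a non-zero section, consider the union of the components of $\hat C$ on which it does not vanish identically, and let $T$ be a connected component of this union. The section vanishes at the nodes joining $T$ to the rest of $\hat C$. So it defines a section of $\omega_T\otimes\nu_0^*\OO(3)(-Q)$ which is non-zero on each component of $T$. This is impossible, because by (\ref{esub}) the degree of this bundle is negative.
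\proofend

\subsection{Contact conditions}

Let $C=C_1+\dots+C_c\in S_d$ be a reduced curve with irreducible components $C_j$ of degrees $e_j$. Put $k_1=3e_1-1$ and $k_j=3e_j$ for $j>1$, so that $\sum k_j=r$.

On each $C_j$ pick a point $q_j$ at which $C$ is nonsingular. Choose affine coordinates $(x,y)$ centered at $q_j$ in which $C$ is locally a graph over the $x$-axis. Each curve $C'$ close to $C$ is then given near $q_j$ by an equation $y=\phi_j(C';x)$, with $\phi_j$ holomorphic in both arguments. Define a map
$$\rho(C',\xi)=\Big(\xi,\ \big(\partial_x^i\phi_j(C';\xi_j)\big)_{1\le j\le c,\ 0\le i<k_j}\Big)\in\C^c\times\C^r$$
on the germ of $S_d\times\C^c$ at $(C,0)$.

\begin{lemma}\label{contact}
The map $\rho$ is finite, and $\deg\rho\ge\mult_CS_d$.
\end{lemma}

{\bf Proof.}
If $\rho$ is not finite, there is a non-constant arc $C_\tau$ in $S_d$, with $C_0=C$, such that $\phi_j(C_\tau;x)\equiv\phi_j(C;x)\bmod x^{k_j}$ for all $j$. Lift it to a family of stable maps without marked points.

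By stability, $\nu_0$ is a local isomorphism onto $C$ over $q_j$. Let $p_j\in\hat C$ be the preimage of $q_j$. Near $p_j$ we can use $x$ as the fiber coordinate, and then $s=\partial_\tau\phi_j(C_\tau;x)\,dx$ is divisible by $x^{k_j}$. So the non-zero section $s_0|_{\hat C}$ of Lemma \ref{normal} vanishes on $Q=\sum k_jp_j$. This divisor satisfies (\ref{esub}), which contradicts Lemma \ref{vanish}.

Thus $\rho$ is finite. The inequality follows, since $S_d\times\C^c$ has multiplicity $\mult_CS_d$ at $(C,0)$.
\proofend

\begin{lemma}\label{nef}
On each fiber $Y$ of the evaluation map $\oM_{0,c}(d)\to(\PP^2)^c$, the classes $\psi_j$ are nef.
\end{lemma}

{\bf Proof.}
Take a family of stable maps in $Y$ over a smooth projective curve. After a finite base change, we may assume that the components and nodes of the general fiber are not permuted by monodromy. Let $\sigma$ be the $j$-th marked section, and consider the irreducible component of the total space that contains $\sigma$. We must show that $\sigma^2\le0$.

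If the fibers of this component are contracted, they form a family of stable pointed rational curves. The claim is then the nefness of the cotangent line classes on $\oM_{0,n}$.

Otherwise, let $e>0$ be the degree of the map on the fibers, and let $H$ be the pull-back of the class of a line to a resolution of the component. We have $H^2\ge0$, and $H\sigma=0$ because $\sigma$ is mapped to a point. The class $H-e\sigma$ is orthogonal to a fiber. By the Hodge index theorem, $0\ge(H-e\sigma)^2=H^2+e^2\sigma^2$.
\proofend

\begin{lemma}\label{bezout}
One has
$$\deg\rho\ \le\ \prod_{j=1}^c(k_j-1)!\cdot\big\langle\tau_{k_1-1}(\pt)\cdots\tau_{k_c-1}(\pt)\big\rangle_d\ .$$
\end{lemma}

{\bf Proof.}
Take a generic value of $\rho$ close to $\rho(C,0)$. It determines a generic $c$-tuple of points $\bq'$ and, for each $j$, a function $g_j=y-P_j(x)$ vanishing at $q'_j$. Here $P_j$ is the polynomial of degree less than $k_j$ with the prescribed derivatives. The fiber of $\rho$ over this value consists of $\deg\rho$ distinct irreducible nodal curves.

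The fiber $Y\subset\oM_{0,c}(d)$ over $\bq'$ has pure dimension $r-c$ and represents the class $\prod\mathrm{ev}_j^*(\pt)$. On $Y$, require $\nu^*g_j$ to vanish to order at least $k_j$ at the $j$-th marked point, for each $j$. Locally these are $\sum(k_j-1)=r-c$ equations. Each of our $\deg\rho$ curves gives an isolated solution, because a nearby solution has its image in the same fiber of $\rho$.

Impose the equations one at a time, in increasing order of the derivatives. Where the derivatives of $\nu^*g_j$ of orders less than $i$ vanish, the $i$-th derivative is a section of $L_j^{\otimes i}$. Start with the cycle $[Y]$. At each step, discard the components on which the next section vanishes identically, and replace the others by the divisor of this section.

A component containing an isolated solution is never discarded, since the remaining equations would then be fewer than its dimension. Therefore the final effective zero-cycle contains all our $\deg\rho$ stable maps. These have no automorphisms, so the degree of the cycle is at least $\deg\rho$.

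By Lemma \ref{nef}, each discarded component has non-negative intersection with the product of the remaining classes. Hence the degree of the final cycle is at most $\int_Y\prod_j\prod_{i=1}^{k_j-1}(i\psi_j)$, as required.
\proofend

\subsection{Point conditions}

Call a pair $(C,\bw)\in I_d$ {\it tight} if
\begin{itemize}
\item the curve $C$ is reduced and the points of $\bw$ are distinct;
\item for each decomposition $C=C'+C''$ into effective divisors, at least $3\deg C'-1$ points of $\bw$ lie outside $C''$.
\end{itemize}
The second condition is automatic for an irreducible $C$. The points of $\bw$ are allowed to be singular points of $C$.

\begin{lemma}\label{lip}
Let $(C,\bw)$ be tight, and let $X$ be a union of irreducible components of the germ of $I_d$ at $(C,\bw)$. Then $\Ev|_X$ is finite of degree $\mult X$.
\end{lemma}

{\bf Proof.}
Take an arc $(C_\tau,\bw_\tau)$ centered at $(C,\bw)$. Let $l$ and $n$ be the vanishing orders of $C_\tau-C$ and $\bw_\tau-\bw$. By $(*)$, it suffices to prove that $n\le l$, and we may assume that $l$ is finite. Lift the arc to a family of stable maps with marked points $p_1,\dots,p_r$.

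We first check that $Q=p_1+\dots+p_r$ satisfies (\ref{esub}) on the central fiber. Let $T$ be a connected subcurve, and put $C'=(\nu_0)_*T$ and $C''=C-C'$. Each connected component $U$ of the closure of $\hat C\setminus T$ meets $T$ at one point. If $U$ were contracted, it would carry at most one marked point, since the $w_i$ are distinct, and this would contradict stability. So $U$ is not contracted, and $\nu_0(U)\subset C''$. Thus $w_i\notin C''$ implies $p_i\in T$, and (\ref{esub}) follows from tightness.

Write $s=\tau^ks_0$ as in Lemma \ref{normal}. By Lemma \ref{vanish}, there is a marked point $p_i$ of the central fiber at which $s_0$ does not vanish. Choose the fiber coordinate $t$ so that the $i$-th section is $\{t=0\}$. Along this section $\partial_\tau\nu$ is the velocity of the $i$-th point of $\bw_\tau$, so $s$ vanishes there to order at least $n-1$. Hence $n-1\le k\le l-1$.
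\proofend

Let $(C,\bw)$ be tight, and let $C$ have $c$ components. Call a point of $\bw$ {\it private} if it lies on only one irreducible component of $C$. A component of degree $e$ contains at least $3e-1$ private points. So at most $c-1$ points are not private.

A {\it marking} $\beta$ is a choice of a local branch $\beta_i$ of $C$ at each private point $w_i$. The Riemann--Hurwitz formula for a generic projection of the normalization of $C$ gives $\sum_B(\mult B-1)\le2d$, where $B$ ranges over all local branches of $C$. Therefore
\begin{equation}\label{erh}
\prod_i\mult\beta_i\ \le\ 2^{\sum_i(\mult\beta_i-1)}\ \le\ 4^d .
\end{equation}

Let $Z\subset\oM_{0,r}(d)$ be the preimage of $(C,\bw)$. For a stable map in $Z$, no component is contracted to a private point. Indeed, a maximal connected subcurve contracted to such a point would meet only one other component, hence at one node, and would be unstable. Similarly, no node lies over a private point. So each element of $Z$ determines a marking, and $Z$ splits into open and closed subsets $Z_\beta$.

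Since $\oM_{0,r}(d)$ is normal, the connected components of $Z$ correspond to the irreducible components of the germ of $I_d$ at $(C,\bw)$. Let $X_\beta$ be the union of those that correspond to $Z_\beta$, and put
$$\mu(C,\beta)=\deg(\Ev|_{X_\beta}),\qquad m(C,\bw)=\prod_{i=1}^r\mult_{w_i}C\ .$$

\begin{lemma}\label{local}
For a tight pair $(C,\bw)$ and a marking $\beta$,
$$\mu(C,\beta)\ \le\ \mult_CS_d\cdot\prod_{w_i\ \text{\rm private}}\mult\beta_i\cdot\prod_{w_i\ \text{\rm not private}}\mult_{w_i}C\ .$$
In particular, $\sum_\beta\mu(C,\beta)\le\mult_CS_d\cdot m(C,\bw)$.
\end{lemma}

{\bf Proof.}
By Lemma \ref{lip}, $\mu(C,\beta)=\mult X_\beta$. This is at most the degree of any finite map from $X_\beta$ to $(\C^{2r},0)$.

Let $\lambda:(S_d,C)\to(\C^r,0)$ be a finite map of degree $\mult_CS_d$. Let $x_i$ be a local coordinate function at $w_i$ whose zero set is not tangent to any branch of $C$. The map
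$$(C',\bw')\mapsto\big(\lambda(C'),x_1(w'_1),\dots,x_r(w'_r)\big)$$
is finite on $X_\beta$. Over a generic value there are at most $\mult_CS_d$ choices for $C'$. For each of them there are at most $\mult_{w_i}C$ choices for $w'_i$.

If $w_i$ is private, the part of the normalization of $C'$ lying over a small neighborhood of $w_i$ is a disjoint union of discs, one close to each branch of $C$. On $X_\beta$ the point $w'_i$ comes from the disc close to $\beta_i$. The function $x_i$ has degree $\mult\beta_i$ on this disc, which leaves only $\mult\beta_i$ choices.
\proofend

\begin{lemma}\label{count}
Fix $r$ distinct points $\bw$ and an integer $1\le c\le d$. Then
$$\sum_C m(C,\bw)\ \le\ \frac{72^d\,r!}{c!}\left(\frac{d}{c^{3/2}}\right)^c,$$
where $C$ ranges over the curves with $c$ components such that $(C,\bw)$ is tight.
\end{lemma}

{\bf Proof.}
Consider first a set $P$ of $3e-1$ distinct points and the irreducible rational curves $\Gamma$ of degree $e$ through $P$. By Lemma \ref{lip}, each such curve together with a marking is an isolated point of the fiber of $\oM_{0,3e-1}(e)\to(\PP^2)^{3e-1}$ over $P$. The evaluation map is open at such points, so there are at most $N_e$ of them. By (\ref{erh}) and Proposition \ref{known},
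\begin{equation}\label{eirr}
\sum_\Gamma m(\Gamma,P)=\sum_{\Gamma,\beta}\prod_i\mult\beta_i\ \le\ 4^eN_e\ \le\ 4^e(3e-1)!\ .
\end{equation}

Now take a curve $C$ as in the statement, with one of the $c!$ orderings $\Gamma_1,\dots,\Gamma_c$ of its components. Let $e_j=\deg\Gamma_j$, and choose a set $P_j$ of $3e_j-1$ private points on $\Gamma_j$. These sets are disjoint and leave exactly $c-1$ points of $\bw$.

The multiplicities $m_i$ of a reduced curve of degree $d$ satisfy $\sum m_i(m_i-1)\le d(d-1)$. Since $m_i^2\le2m_i(m_i-1)+1$, for any $n$ points of the curve we have
\begin{equation}\label{esq}
\sum m_i^2\le2d(d-1)+n\ .
\end{equation}
Apply this to the $c-1$ remaining points and one nonsingular point. By the inequality of arithmetic and geometric means, the product of the multiplicities of $C$ at the remaining points is at most $(2d^2/c)^{c/2}$. Hence
$$m(C,\bw)\le(2d^2/c)^{c/2}\prod_jm(\Gamma_j,P_j)\ .$$

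There are at most $2^d$ sequences $(e_1,\dots,e_c)$. For each of them there are $r!/\big((c-1)!\prod(3e_j-1)!\big)$ sequences $(P_1,\dots,P_c)$. Summing and using (\ref{eirr}), we get
$$c!\sum_Cm(C,\bw)\ \le\ 8^d\,r!\,\frac{(2d^2/c)^{c/2}}{(c-1)!}\ .$$
It remains to note that $(c-1)!\ge(c/6)^c$ and $(6\sqrt2)^c\le9^d$.
\proofend

\section{Proofs of the main results}\label{s3}

\subsection{Proof of Theorem \ref{mult}}

By Lemmas \ref{contact} and \ref{bezout} and Proposition \ref{desc},
$$\mult_CS_d\le c!\,A_0^{\,c+d}\le c!\,A_1^{\,d}.$$
For $c=1$ we have $k_1=3d-1$, and the bound of Lemma \ref{bezout} equals $(3d-2)!/(d!)^3$. This is at most the trinomial coefficient $(3d)!/(d!)^3\le27^d$.
\proofend

\begin{remark}\rm
Neither factor in Theorem \ref{mult} can be dropped. At a union of $d$ general lines, $S_d$ has one local branch for each of the $d^{\,d-2}$ trees on the set of lines. At the irreducible curve $y^{d-1}=x^d$, the multiplicity is at least the Euler characteristic of the compactified Jacobian (see Section \ref{sdp}). By \cite{B}, the latter is the Catalan number $\frac1{2d-1}\binom{2d-1}{d}$.
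\end{remark}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cubic}}

Suppose that $\R S_d(\bw)$ is finite. Choose a sequence of generic collections of real points $\bw^{(n)}$ converging to $\bw$. For each $n$, choose $W_d$ distinct real rational curves through $\bw^{(n)}$ and number them. After passing to a subsequence, we obtain $W_d$ convergent sequences in $\oM_{0,r}(d)$. The image of the limit of each sequence is a curve in $\R S_d(\bw)$, which we call a {\it limit curve}.

\begin{lemma}\label{limit}
Let $C$ be a limit curve. Then $(C,\bw)$ is tight, all components of $C$ are real, and $C$ has a real branch at each point of $\bw$.
\end{lemma}

{\bf Proof.}
On the $n$-th curve of the sequence, the points of $\bw^{(n)}$ are real and nonsingular. So they lie on the image of $\R\PP^1$, which is compact and connected. A Hausdorff limit of these images is a connected subset of $\R C$ containing $\bw$. As $r\ge2$, no $w_i$ is isolated in $\R C$. Hence $C$ has a real branch at $w_i$, and this branch lies on a real component.

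Thus the reduced union of the real components of $C$ contains $\bw$. If its degree were less than $d$, we could add arbitrary real lines to it and obtain infinitely many elements of $\R S_d(\bw)$. Therefore $C$ is reduced and all its components are real.

Finally, let $C=C'+C''$ with $\deg C'=e\ge1$, and suppose that at most $3e-2$ points of $\bw$ lie outside $C''$. Since $W_e>0$ and $S_e$ is compact, any set of at most $3e-1$ real points lies on a real element of $S_e$. So a real element of $S_e$ passes through the points of $\bw\setminus C''$ and any further real point. There are therefore infinitely many such curves. Adding $C''$ to them again contradicts the finiteness of $\R S_d(\bw)$.
\proofend

By Lemma \ref{limit}, each of the $W_d$ sequences determines a limit curve $C$ and a marking $\beta$. The branches $\beta_i$ are real, because the limit stable map is fixed by complex conjugation. At most $\mu(C,\beta)$ sequences give the same pair $(C,\beta)$.

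Choose $K\ge9$ such that $\exp(K/3)\ge144A_1/a$, where $a$ is the constant of Proposition \ref{known}.

\subsubsection{Limit curves with many components}

By Theorem \ref{mult} and Lemmas \ref{local} and \ref{count}, the number of sequences whose limit curve has $c$ components is at most
$$c!\,A_1^{\,d}\sum_Cm(C,\bw)\ \le\ (72A_1)^d\,r!\left(\frac{d}{c^{3/2}}\right)^c .$$
Let $c>Kd/\log d$. Since $\log d\le9d^{1/9}$, we have $c\ge d^{\,8/9}$, and therefore
$$\left(\frac{d}{c^{3/2}}\right)^c\le d^{-c/3}\le\exp(-Kd/3)\ .$$
There are at most $d$ such values of $c$. Together they account for at most
$$d\,(72A_1)^d\exp(-Kd/3)\,r!\ \le\ d\,2^{-d}a^d\,r!\ \le\ \tfrac12W_d$$
sequences.

\subsubsection{Limit curves with few components}

It follows that at least $\frac12W_d$ sequences have a limit curve with $c\le Kd/\log d$ components. For such a curve $c!\le d^{\,c}\le\exp(Kd)$. The product of its multiplicities at the non-private points is also at most $d^{\,c}$. So Theorem \ref{mult}, Lemma \ref{local} and (\ref{erh}) give
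$$\mu(C,\beta)\le\big(4A_1\exp(2K)\big)^d .$$
Hence these sequences produce at least
$$\frac{a^d\,(3d-1)!}{2\big(4A_1\exp(2K)\big)^d}$$
distinct pairs $(C,\beta)$.

By Lemma \ref{limit}, each of these markings extends to a choice of a real branch at every point of $\bw$. So a given curve $C$ occurs in at most $b_\R(C)$ pairs. Since $6d\le6^d$, this proves (\ref{emain}) with $A=24A_1\exp(2K)/a$.

\subsubsection{Forgetting the branches}

By (\ref{esq}), the mean of the squared multiplicities of a reduced curve at the $r$ points of $\bw$ is at most $1+2d(d-1)/r\le d$. Hence $b_\R(C)\le m(C,\bw)\le d^{\,3d/2}$. As $(3d)!\ge d^{\,3d}$, the last assertion of Theorem \ref{main} follows from (\ref{emain}).

Suppose now that $\bw$ lies on a smooth cubic. This cubic is not a component of any rational curve. By B\'ezout's theorem, the multiplicities of any element of $S_e$ at the points of $\bw$ sum to at most $3e$. It follows that each $C\in S_d$ through $\bw$ is reduced, and that a subcurve $C''$ of degree $d-e$ misses at least $3e-1$ points. So all the pairs $(C,\bw)$ are tight, and by Lemma \ref{lip} there are finitely many of them.

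Moreover, the $3d-1$ multiplicities of $C$ sum to at most $3d$, so $b_\R(C)\le2$. Corollary \ref{cubic} now follows from (\ref{emain}).
\proofend

\subsection{Proof of Theorem \ref{dp}}\label{sdp}

Let $C$ be an irreducible rational curve on a del Pezzo surface. Denote by $\varepsilon(C)$ the multiplicity of the equigeneric stratum in the base of the joint semiuniversal deformation of its singular points. We use two known facts.

\begin{enumerate}
\item[(i)] Suppose that $r=-CK_\Sigma-1>0$, and fix $r$ distinct nonsingular points of $C$. The linear subsystem of $|C|$ defined by these points has dimension complementary to the equigeneric stratum and is transversal to its tangent cone. So exactly $\varepsilon(C)$ rational curves close to $C$ pass through a generic nearby collection of points \cite[Lemma 13]{IKS3}.
\item[(ii)] The number $\varepsilon(C)$ is the Euler characteristic of the compactified Jacobian of $C$ \cite{FGS}. The latter is a product, over the local branches of $C$, of factors that depend only on the branch and equal $1$ for a smooth branch \cite{B}.
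\end{enumerate}

For a plane curve $C$ of degree $d$, fact (i), Lemma \ref{local} and Theorem \ref{mult} give $\varepsilon(C)\le\mult_CS_d\le27^d$.

For $C\in|D|$, embed $\Sigma$ by the very ample system $|-3K_\Sigma|$ and project generically to $\PP^2$. The projection is birational on $C$ and maps each local branch isomorphically onto its image. By (ii), it preserves $\varepsilon(C)$. The image of $C$ has degree $-3DK_\Sigma$, and thus $\varepsilon(C)\le27^{-3DK_\Sigma}$.

Now approximate $\bw$ by generic real collections of the same type. Each of them lies on at least $|W_m(\Sigma,D,F,\varphi)|$ real rational curves in $|D|$ \cite[Proposition 4]{IKS3}. Pass to a subsequence along which these curves converge. The limits are real and, by hypothesis, reduced, irreducible and nonsingular at the points of $\bw$. By (i), at most $27^{-3DK_\Sigma}$ of the curves converge to the same limit. The theorem follows.
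\proofend

\end{document}
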